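\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\te}{\otimes}
\newcommand{\en}{\mathbf{1}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[The PBW-theorem for $N$-Koszul algebras]
{A short proof of the PBW-theorem for $N$-Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion, due to Fl{\o}ystad--Vatne and
Berger--Ginzburg, for an algebra $U$ to be a PBW-deformation of an
$N$-Koszul algebra $A$. We make $U$ act on the vector space $A$ by
correcting the multiplication of $A$ one degree at a time. Each correction
is obtained by factoring one linear map through another.
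\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a new proof of the Poincar\'e--Birkhoff--Witt (PBW)
theorem for the $N$-Koszul algebras of R.~Berger \cite{Ber01}. Such an
algebra has the form $A=T(V)/(R)$ with $R$ homogeneous of degree $N$. Adding
terms of lower degree to the relations gives a space $P$ and a filtered
algebra $U=T(V)/(P)$, and one asks when $\gr U$ is $A$. According to the
theorem this happens exactly when an analogue of the Jacobi identity holds on
$(V\te R)\cap(R\te V)$.

The quadratic case is due to Braverman and Gaitsgory \cite{BG96} and to
Polishchuk and Positselski \cite{Po,PP}. For general $N$ the theorem is the
main result, Theorem 1.1, of Fl{\o}ystad and Vatne \cite{FV}, and it was found
independently by Berger and Ginzburg \cite{BeGi}. The argument of \cite{FV}
deforms the product of $A$ by means of Hochschild cohomology. Herscovich,
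Solotar and Su\'arez-\'Alvarez \cite{HSS} pointed out a gap in it, and gave a
full proof of that kind using comparison maps between the bar and Koszul
resolutions. Cassidy and Shelton \cite{CS} homogenize the relations and show,
by two long exact sequences, that the new variable is regular. Their method
applies to more general graded algebras and is extended in \cite{ASS}.
Shoikhet \cite{Sh} obtains related criteria by perturbing the differential of
a free resolution.

The most elementary proof we know, and the closest to ours, is that of
\cite{BeGi}, which follows \cite{PP}. It approximates the ideal $(P)$ by the
spaces $J^n=\sum_{i+N+j\le n}V^{\te i}PV^{\te j}$, and reduces the theorem to
showing that an element of $J^n$ of degree less than $n$ lies in $J^{n-1}$.
This is done by rewriting the element, with one computation for overlapping
pairs of relations and another for disjoint pairs.

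\medskip

Here we let $T(V)$ act on $A$ by multiplication, and correct this action until
$P$ acts as zero. In each degree the error is a linear map defined on a
component of $R\te A$. By a one-line computation it vanishes on the kernel of
the Koszul differential $R\te A\to V\te A$. So it factors through $V\te A$,
where it can be subtracted from the action. No auxiliary filtration of $(P)$,
deformation parameter or bimodule resolution is needed. Disjoint pairs of
relations never appear, since the second relation of such a pair is already
zero in the factor $A$ of $R\te A$.

The idea of proving a normal form theorem by constructing an action on the
normal forms is classical. It is van der Waerden's trick \cite{vdW}, and it
underlies the textbook proof of the PBW-theorem for Lie algebras,
\cite[I.2.7]{Bou}, \cite[17.4]{Hum}, where the action is defined by a
recursion on ordered monomials. Our contribution is to replace that recursion
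by the factorization above, which requires no basis. We have not seen this
argument in the literature. The description of the kernel, Lemma
\ref{LemKer}, is known from \cite{Ber01} and \cite[Section 2]{BeGi}, and we
include its proof. The further results of \cite{FV}, on $A_\infty$-structures
and on particular algebras, are not treated here.

\medskip

The paper has two sections. Section 1 states the theorem and proves that its
conditions are necessary. Section 2 constructs the action and proves that they
are sufficient.

\section{$N$-Koszul algebras and the PBW-theorem}

\subsection{Definitions}

Fix a field $k$, a $k$-vector space $V$ of any dimension, and an integer
$N\ge2$. Put $T=T(V)$ and $F^nT=\bigoplus_{i\le n}V^{\te i}$. Products in $T$
are written by juxtaposition. For a subspace $R$ of $V^{\te N}$, let $I=(R)$
be the two-sided ideal it generates and let $A=T/I$. One calls $A$ an
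\emph{$N$-Koszul algebra} if $k$ has a graded free resolution as a right
$A$-module whose terms are generated in the degrees
\[ 0,\ 1,\ N,\ N+1,\ 2N,\ 2N+1,\ \ldots \]
respectively. We shall use only the following immediate consequence:
\begin{equation}\label{EqTor}
\Tor_3^A(k,k)\ \text{ vanishes in all degrees other than } N+1.
\end{equation}

Given linear maps $\alpha_i:R\to V^{\te N-i}$ for $i=1,\ldots,N$, put
\[ \tilde r=r+\alpha_1(r)+\cdots+\alpha_N(r),\qquad
P=\{\tilde r\mid r\in R\},\qquad U=T/(P). \]
The images of the $F^nT$ filter $U$, and $U$ is a \emph{PBW-deformation} of
$A$ if the natural surjection $A\to\gr U$ is injective. An element of
$V^{\te n}$ becomes zero in $\gr U$ exactly when it lies in $(P)+F^{n-1}T$. So
$U$ is a PBW-deformation if and only if, for all $n$,
\begin{equation}\label{EqTop}
\text{each element of $(P)\cap F^nT$ has its degree $n$ component in $I$.}
\end{equation}

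\medskip
\noindent\textbf{Notation.} Let $W=VR\cap RV$, a subspace of $V^{\te N+1}$.
With $\en$ the identity of $V$, we have maps
\[ [\en,\alpha_i]=\en\te\alpha_i-\alpha_i\te\en:\ W\to V^{\te N+1-i}. \]
We write $A_{<n}$ for $\bigoplus_{i<n}A_i$, and similarly $A_{\le n}$. For $t$
in $T$ and $a$ in $A$, $ta$ is the product in $A$ of the class of $t$ with $a$.

\subsection{The PBW-theorem}

\begin{theorem}[\cite{FV}, \cite{BeGi}]\label{ThmPBW}
Suppose that $A$ is $N$-Koszul, or just that \eqref{EqTor} holds. The
following are equivalent.
\begin{itemize}
\item[a.] $U$ is a PBW-deformation of $A$.
\item[b.] $(P)\cap F^NT=P$.
\item[c.] The map $[\en,\alpha_1]$ sends $W$ into $R$ and, with
$\alpha_{N+1}=0$,
\[ \alpha_i\circ[\en,\alpha_1]=[\en,\alpha_{i+1}],\qquad i=1,\ldots,N. \]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmPBW}, first part]
Assume a, and let $x$ be in $(P)\cap F^NT$. By \eqref{EqTop} its degree $N$
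component $r$ is in $R$. Then $x-\tilde r$ is in $(P)\cap F^{N-1}T$. This space
is zero by \eqref{EqTop}, since $I$ vanishes in degrees below $N$. So b holds.

Next write an element of $W$ as $w=\sum r_iv_i=\sum u_js_j$, with $r_i,s_j$ in
$R$ and $v_i,u_j$ in $V$. Then
\begin{equation}\label{EqJac}
\sum u_j\tilde s_j-\sum\tilde r_iv_i=[\en,\alpha_1](w)+\cdots+[\en,\alpha_N](w).
\end{equation}
Comparing homogeneous components, we see that c says precisely that
\eqref{EqJac} lies in $P$ for every $w$. Since \eqref{EqJac} always lies in
$(P)\cap F^NT$, b implies c.
\end{proof}

It remains to show that c implies a. By \eqref{EqJac}, condition c gives
\begin{equation}\label{EqLift}
\sum\tilde r_iv_i\in VP+P\qquad\text{whenever}\qquad\sum r_iv_i\in W,
\end{equation}
and this is the form in which we use it.

\section{The action of $U$ on $A$}

\subsection{The Koszul differential}

Write an element $r$ of $R$ as $\sum u_jt_j$, with $u_j$ in $V$ and $t_j$ in
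$V^{\te N-1}$. The Koszul differential is the map of right $A$-modules
\[ \delta:R\te A\to V\te A,\qquad r\te a\mapsto\sum u_j\te t_ja. \]

\begin{lemma}\label{LemKer}
Assume \eqref{EqTor}. The kernel of $\delta$ on $R\te A_m$ is spanned by the
elements $\sum r_i\te v_ib$, where $\sum r_iv_i$ is in $W$ and $b$ is in
$A_{m-1}$.
\end{lemma}

\begin{proof}
We have $V\te A=VT/VI$, and the multiplication $V\te A\to A$ has kernel $I/VI$.
This is the image of $\delta$, because $I=RT+VI$. So with $Z=\ker\delta$ there
is an exact sequence
\[ 0\to Z\to R\te A\xrightarrow{\ \delta\ }V\te A\to A\to k\to0. \]
Hence $\Tor_3^A(k,k)$ is the kernel of $Z\te_Ak\to R$. This map is zero, since
$\delta$ is injective on $R\te A_0$. Thus $Z\te_Ak$ is concentrated in degree
$N+1$, and the graded module $Z$ is generated by its component of that degree.
That component is the kernel of $RV\to V^{\te N+1}/VR$, which is $W$.
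\end{proof}

\subsection{Deformed actions}

By a \emph{deformed action} we mean a left $T$-module structure $*$ on the
vector space $A$ such that $v*a-va$ is in $A_{\le n}$ for all $v$ in $V$ and
$a$ in $A_n$. As $T$ is free, we get one by adding arbitrary linear maps
$V\te A_n\to A_{\le n}$ to the multiplication. Induction on $d$ gives
\begin{equation}\label{EqLead}
t*a-ta\in A_{<d+n}\qquad\text{for } t\in V^{\te d},\ a\in A_n.
\end{equation}

\begin{lemma}\label{LemStep}
Assume \eqref{EqTor} and \eqref{EqLift}. Let $m\ge0$, and let $*$ be a deformed
action with $P*A_{<m}=0$. By changing it only on $V\te A_{m+N-1}$ we can obtain
a deformed action $*'$ with $P*'A_{\le m}=0$.
\end{lemma}

\begin{proof}
Since $RA=0$, \eqref{EqLead} shows that the error in degree $m$ is a linear map
\[ \phi:R\te A_m\to A_{<m+N},\qquad r\te a\mapsto\tilde r*a. \]
Let $\sum r_iv_i$ be in $W$ and $b$ in $A_{m-1}$. The difference $v_i*b-v_ib$
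lies in $A_{<m}$, so $P$ annihilates it. Therefore, by \eqref{EqLift},
\[ \phi\Bigl(\sum r_i\te v_ib\Bigr)=\sum\tilde r_i*(v_i*b)
=\Bigl(\sum\tilde r_iv_i\Bigr)*b\ \in\ (VP+P)*b=0. \]
By Lemma \ref{LemKer}, $\phi$ vanishes on the kernel of $\delta$. Hence
$\phi=\psi\circ\delta$ for some linear map $\psi:V\te A_{m+N-1}\to A_{<m+N}$.
Extend $\psi$ by zero to the other components of $V\te A$, and define a
deformed action by
\[ v*'a=v*a-\psi(v\te a). \]

We have $t*'a=t*a$ whenever $\deg t+\deg a<m+N$. In particular
$P*'A_{<m}=0$. Now let $a$ be in $A_m$ and $r=\sum u_jt_j$ in $R$. The
$\alpha_i(r)$ and the $t_j$ act on $a$ as before, and by \eqref{EqLead} the
component of $t_j*a$ of degree $m+N-1$ is $t_ja$. So
\[ \tilde r*'a=\tilde r*a-\psi\Bigl(\sum u_j\te t_ja\Bigr)
=(\phi-\psi\circ\delta)(r\te a)=0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPBW}, second part]
Assume c. Start from the action $v*a=va$ and apply Lemma \ref{LemStep} for
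$m=0,1,2,\ldots$. Each component $V\te A_n$ is changed at most once, so in the
limit we get a deformed action with $P*A=0$. The ideal $(P)$ then annihilates
$A$. If $x$ in $(P)\cap F^nT$ has degree $n$ component $x_n$, then by
\eqref{EqLead} the class of $x_n$ in $A$ is the degree $n$ component of
$x*1=0$. Thus $x_n$ is in $I$, which is \eqref{EqTop}.
\end{proof}

\begin{example}
Let $V$ be a Lie algebra with ordered basis $x_1,x_2,\ldots$, let $A=S(V)$, and
let $U$ be the enveloping algebra. The tensors $x_i\te x_{j_1}\cdots x_{j_n}$
with $i\le j_1\le\cdots\le j_n$ span a complement to the image of $\delta$, so
at each step we may take $\psi$ to vanish on them. The first step gives
$x_j*x_i=x_ix_j+[x_j,x_i]$ for $j>i$, and the limit is the classical action of
\cite[17.4]{Hum}.
\end{example}

\begin{example}
Some hypothesis on $A$ is needed. Let $V$ have basis $x,y$, let $R$ be spanned
by $xyx$, and let $P$ be spanned by $xyx+y$. Then $W=0$, so c holds. But
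\[ (xyx+y)yx-xy(xyx+y)=y^2x-xy^2 \]
is in $(P)$ and not in $I$, so a fails. Here the conclusion of Lemma
\ref{LemKer} fails for $m=2$, since $\delta(xyx\te yx)=0$.
\end{example}

\begin{remark}
The proof is unchanged if $k$ is a semisimple ring, $V$ and $R$ are
$k$-bimodules, and the $\alpha_i$ are bimodule maps. The map $\phi$ is then
left $k$-linear, and semisimplicity lets us choose $\psi$ left $k$-linear as
well. This covers the group algebras occurring for symplectic reflection
algebras, though not all the von Neumann regular rings allowed in \cite{BeGi}.
\end{remark}

\end{document}
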